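\documentclass[11pt,reqno]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\jle}{\preccurlyeq}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Jankov}[Theorem]{Jankov's Lemma}
\newtheorem{Jonsson}[Theorem]{J\'onsson's Lemma}
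\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Definability in the lattice of varieties of Heyting algebras]{On definability in the lattice of varieties of Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattice of varieties of Heyting algebras is bi-interpretable with second-order arithmetic. In particular, local finiteness, finite axiomatizability, decidability, and each individual finitely based variety are first-order definable from inclusion alone.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Heyting algebra} is a bounded distributive lattice with an operation $\to$ such that $b\to c$ is the greatest element $a$ for which $a\land b\leq c$. Ordered by inclusion, the varieties of Heyting algebras form a complete lattice $\Lambda$, whose dual is the lattice of \emph{superintuitionistic logics} \cite{CZ,Esa}.

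One would like to recognize the properties of a variety from its position in $\Lambda$. The model result is Maksimova's: a variety is finitely generated iff it contains none of three particular varieties \cite{Mak}. Local finiteness has proved much more elusive. Mardaev found continuum many minimal varieties that are not locally finite \cite{Mar}. Bezhanishvili and Grigolia asked whether it suffices to test the two-generated free algebra \cite[Prob.\ 2.4]{BG}, but Martins and Moraschini \cite{MM} and, independently, Hyttinen and Quadrellaro \cite{HQ} showed that no fixed number of generators will do.

This raises a general question: which properties of varieties can be expressed by a first-order formula that speaks only of inclusion? For lattices of equational theories, the question goes back to Tarski \cite{Tar} and McKenzie \cite{McK71}. We answer it completely for $\Lambda$.

Fix a computable enumeration $\varphi_0,\varphi_1,\dots$ of the intuitionistic formulas. For $S\subseteq\N$, let $\Mod(S)$ be the variety of Heyting algebras axiomatized by $\{\varphi_n\approx 1:n\in S\}$. A relation $R\subseteq\Lambda^k$ is \emph{analytical} when
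\[
\{\langle S_1,\dots,S_k\rangle:\langle\Mod(S_1),\dots,\Mod(S_k)\rangle\in R\}
\]
is definable in the standard model $\langle\N,\mathcal P(\N);+,\cdot,\in\rangle$ of second-order arithmetic. Here and below, ``definable'' means first-order definable without parameters. Since $\Mod(S)\subseteq\Mod(S')$ is an arithmetical condition on $S$ and $S'$, every relation definable in $\Lambda$ is analytical. This turns out to be the only restriction.

\begin{Theorem}\label{Thm:main}
A relation on varieties of Heyting algebras is definable in $\langle\Lambda;\subseteq\rangle$ if and only if it is analytical. Moreover, $\Lambda$ is bi-interpretable, without parameters, with the standard model of second-order arithmetic.
\end{Theorem}

\noindent Thus a single lattice formula singles out the locally finite varieties. Others single out the finitely based varieties, those with a decidable equational theory, and those with the finite model property. Every finitely based variety is a definable element of $\Lambda$, and the first-order theory of $\Lambda$ is as complicated as true second-order arithmetic. These formulas come from coding, and they do not provide decision procedures.

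The closest earlier results concern other lattices. Je\v zek \cite{Jez} proved that, in the lattice of all equational theories of a given type, the finitely based theories are individually definable up to automorphism. For semigroups, Je\v zek and McKenzie \cite{JM93} defined the set of locally finite varieties and, up to duality, each finitely based locally finite variety. They conjectured the latter for all finitely based varieties, and Theorem \ref{Thm:main} contains the analogue of this conjecture for Heyting algebras. See \cite{Kis} for the different behavior of commutative semigroups. Definability in orderings of finite structures is studied in \cite{JM09} and in the work of Kudinov and Selivanov surveyed in \cite{Sel}. The form of Theorem \ref{Thm:main}, and the use of rigidity to avoid parameters, follow the approach of Slaman and Woodin to degree structures \cite{Sla}.

The proof has two halves. In Sections \ref{Sec:finite}--\ref{Sec:arithmetic} we show that $\Lambda$ can recognize each finite subdirectly irreducible algebra, uniformly in its code. This is not enough, because continuum many varieties may have the same finite members (see \cite{BBM}). In Sections \ref{Sec:scaffold} and \ref{Sec:main} we therefore enlarge an algebra so that each failure of an identity in it is recorded by a \emph{finite} subalgebra of the enlargement. We then remove the added material by lattice-theoretic means.

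\section{Esakia spaces}

An \emph{Esakia space} is a Stone space with a partial order in which the principal upsets $\up x$ are closed and the downset $\down U$ of each clopen $U$ is clopen. An \emph{Esakia morphism} is a continuous map $f$ with $f[\up x]=\up f(x)$ for all $x$. The clopen upsets of $X$ form a Heyting algebra $X^*$, the prime filters of a Heyting algebra $\A$ form an Esakia space $\A_*$, and these constructions yield a dual equivalence \cite{Esa}. We call $Y$ an \emph{image} of $X$ when there is a surjective Esakia morphism $X\to Y$. Images correspond to subalgebras and closed upsets to quotients. Finite posets are regarded as discrete Esakia spaces.

We say that $x$ \emph{sees} $y$ when $x\leq y$. A space is \emph{rooted} when it has a least point, its \emph{root}. The immediate successors of the root are the \emph{atoms}. The \emph{depth} of a poset is the largest size of its chains, and the depth of a point $x$ is that of $\up x$. We abbreviate ``subdirectly irreducible'' to SI, and write $\VV(\cl K)$ for the variety generated by $\cl K$. The following facts are standard \cite{CZ,Esa}.
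\begin{enumerate}[\normalfont(i)]
\item $X$ is rooted iff $X^*$ is \emph{well-connected}, that is, $0\neq1$ and $a\lor b=1$ implies $a=1$ or $b=1$. The algebra $X^*$ is SI iff $X$ has an isolated root.
\item Every point sees a maximal point. If $X^*$ is finitely generated, then $X$ has finitely many maximal points.
\item $X$ has at least $m$ maximal points iff $X^*$ has at least $2^m$ \emph{regular} elements, that is, elements with $a=\lnot\lnot a$. If it has exactly $m$, there are exactly $2^m$ regular elements.
\item The posets of depth at most $n$ generate a locally finite variety.
\item Let $\cl{TW}_n$ be generated by the algebras $P^*$, where $P$ is finite, rooted, and has at most $n$ maximal points. For rooted $X$, we have $X^*\in\cl{TW}_n$ iff $X$ has at most $n$ maximal points.
\end{enumerate}

\begin{Jonsson}[{see \cite[Sec.\ IV.6]{BS}}]
The SI members of $\VV(\cl K)$ are quotients of subalgebras of ultraproducts of members of $\cl K$. An SI member of the join of two varieties belongs to one of them.
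\end{Jonsson}

Let $\J$ be the set of finite rooted posets, taken up to isomorphism. It is partially ordered by letting $P\jle Q$ when $P$ is an image of a principal upset of $Q$. For a variety $\cl V$, put $\J(\cl V)\coloneqq\{P\in\J:P^*\in\cl V\}$.

\begin{Jankov}[\cite{Jan}]
For $P\in\J$, we have $P^*\in\VV(\cl K)$ iff $P$ is an image of a principal upset of $\A_*$ for some $\A\in\cl K$.
\end{Jankov}

In particular, $P\jle Q$ iff $\VV(P^*)\subseteq\VV(Q^*)$, and $\J(-)$ turns joins into unions. Hence for every $\mathcal K\subseteq\J$ there is a largest variety $\cl M(\mathcal K)$ such that $\J(\cl M(\mathcal K))\subseteq\mathcal K$.

An \emph{$\alpha$-reduction} of a finite poset identifies a point that has only one immediate successor with that successor. A \emph{$\beta$-reduction} identifies two distinct points with the same immediate successors. Up to isomorphism, the surjective Esakia morphisms between finite posets are the compositions of reductions \cite[Lems.\ 3.1.6 and 3.1.7]{Bez}. The result of a single reduction of $Q$ is called a \emph{reduct} of $Q$.

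Let $P^+$ be obtained by adding a new root to $P$. The \emph{branching} of $P\in\J$ is the largest number of immediate successors of one of its points. We use the next observations freely.

\begin{Lemma}\label{Lem:basic}
Let $P,Q\in\J$.
\begin{enumerate}[\normalfont(i)]
\item Collapsing a nonempty upset of $Q$ to a point produces an image of $Q$.
\item\label{it:plus} If a surjective Esakia morphism $Q\to P$ sends a point other than the root to the root, then $P^+$ is an image of $Q$.
\item\label{it:reducts} The reducts of $P^+$ are $P$ and the posets $R^+$, where $R$ is a reduct of $P$.
\item Depth, branching, and the numbers of maximal and of nonmaximal points are monotone with respect to $\jle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (\ref{it:plus}), redirect the root of $Q$ to the new root. For branching, note that if $f$ is an Esakia morphism and $x$ is maximal in $f^{-1}(y)$, then each immediate successor of $y$ is the image of an immediate successor of $x$. The rest is immediate.
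\end{proof}

\section{Finite rooted posets}\label{Sec:finite}

In this section and the next, $h$ is an arbitrary automorphism of $\langle\J;\jle\rangle$, and $P$ is said to be \emph{fixed} when $h(P)=P$. The size of $P$ equals the largest size of a chain of $\J$ with top $P$. Moreover, $P$ is a reduct of $Q$ iff $P\jle Q$ and $|Q|=|P|+1$. Therefore $h$ preserves size and the relations of being a reduct and of being an image.

We need names for some members of $\J$.
\begin{itemize}
\item The \emph{chain} $C_n$ has $n\geq1$ points. The \emph{fork} $F_n$ consists of a root and $n\geq1$ maximal atoms. The \emph{diamond} $D_n$ is $F_n$ with a top added.
\item $N(i,j,k)$, for $i\geq0$ and $j,k\geq1$, is a chain of $i+j+k$ points together with an extra point. The latter is below the $i$ highest points, incomparable with the next $j$, and above the remaining $k$. Thus $F_2=N(0,1,1)$ and $D_2=N(1,1,1)$.
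\item $E(i,j)$, for $i\geq1$ and $j\geq0$, is $D_i$ with $j$ additional maximal atoms.
\item $K(a,b)$, for $a\geq0$ and $b\geq1$, is $D_{a+b}$ with an additional point $s$, placed below the top and above exactly $b$ atoms.
\end{itemize}

Notice that $F_2\jle Q$ iff $Q$ has at least two maximal points. Indeed, we may divide the maximal points into two classes and send to the root the points that see both classes.

Suppose that $P$ has a top $t$ and $|P|\geq2$. A \emph{doubling} of $P$ is a poset $Q\in\J$ such that $F_2\jle Q$ and $P$ is a reduct of $Q$. It is obtained by replacing $t$ with two maximal points. So the doublings correspond to the unordered pairs of nonempty, possibly equal, downsets with union $P\smallsetminus\{t\}$, up to automorphisms of $P$. Counting these pairs gives the following table.
\begin{equation}\label{Eq:table}
\begin{array}{c|ccccc}
P&C_4&D_2&N(2,1,1)&N(1,1,2)&N(1,2,1)\\\hline
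\text{doublings}&3&4&4&5&8
\end{array}
\end{equation}
In the first and third columns, one of the two downsets must be the whole of $P\smallsetminus\{t\}$, leaving $3$ and $4$ choices for the other. In the second and fourth, there are $3$ and $4$ pairs of this kind and one further pair. In the last, there are $5\cdot3$ ordered pairs, exactly one is symmetric, and $P$ has no nontrivial automorphism.

\begin{Lemma}\label{Lem:chains}
The set of chains and the set of forks are definable in $\J$. All chains, forks, and diamonds are fixed, and $h$ preserves depth.
\end{Lemma}

\begin{proof}
For each $n$, the posets of size $n$ form a definable set. Those of size three are $C_3$ and $F_2$, which lie below four and three posets of size four, respectively. So both are definable. The posets of size four that are not above $F_2$ are $C_4$ and $D_2$, and (\ref{Eq:table}) tells them apart.

The chains are the posets above neither $F_2$ nor $D_2$. Apart from $C_1$, the posets not above $C_3$ are the forks. Apart from $C_1$ and $C_2$, the posets above neither $F_2$ nor $C_4$ are the diamonds. Each family has at most one member of each size. Lastly, the depth of $P$ is the largest $n$ such that $C_n\jle P$.
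\end{proof}

\begin{Lemma}\label{Lem:families}
All the posets $N(i,j,k)$, $E(i,j)$, $K(a,b)$, and $D_n^+$ are fixed.
\end{Lemma}

\begin{proof}
The posets $N(i,j,k)$ are those whose size exceeds their depth by one, so $h$ permutes them. Inspection of their reducts and principal upsets shows that they are ordered componentwise, except that those with $i=0$ are incomparable with those with $i\geq1$. They thus form a copy of $\N^3$ with least element $D_2$ and a copy of $\N^2$ with least element $F_2$. As an automorphism of the poset $\N^l$ just permutes the coordinates, it suffices to fix the covers of the least elements in these copies. For the first copy this follows from (\ref{Eq:table}).

For the second, let $H(a,b,c)$ be the doubling of $D_{a+b+c}$ in which $a$ atoms see only the first maximal point, $b$ only the second, and $c$ both. The diamond $D_3$ has six doublings. The four with $c\geq1$ lie above $N(0,1,2)$ and not above $N(0,2,1)$, while the reverse holds for $H(3,0,0)$ and $H(2,1,0)$. Hence $N(0,1,2)=F_2^+$ and $N(0,2,1)$ are fixed.

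The reducts of $H(3,0,0)$ are $D_3$ and $H(2,0,0)$. Those of $H(2,1,0)$ are these two and $H(1,1,0)$. Consequently $H(1,1,0)$ is fixed as well. Now let $Q\coloneqq h(E(i,j))$. Everything below $E(i,j)$ is $C_1$, a fork, or some $E(i',j')$. So $Q$ has depth three and is above neither $F_2^+$ nor $H(1,1,0)$. By Lemma \ref{Lem:basic}(\ref{it:plus}), each nonmaximal atom of $Q$ sees just one maximal point. All of them see the same one, for otherwise $H(1,1,0)$ would be an image of $Q$. Thus $Q=E(i',j')$ with $i'+j'=i+j$. From $D_i\jle Q$ and $F_{j+1}\jle Q$ we get $i'\geq i$ and $j'\geq j$, whence $Q=E(i,j)$.

Finally, consider the posets of depth four that have a diamond $D_n$ as a reduct. The reduction lowers depth, so it is an $\alpha$-reduction. If it takes place at the root, the poset is $D_n^+$. If it takes place at an atom or at the top, the poset is some $K(a,b)$. Everything below $K(a,b)$ is a chain, a diamond, or $K(a',b')$ with $a'\leq a$ and $b'\leq b$. Therefore the posets $D_n^+$ with $n\geq2$ are distinguished from the $K(a,b)$ by lying above $D_2^+=N(1,1,2)$, and so they are fixed. The $K(a,b)$ form a copy of $\N^2$, with least element $K(0,1)=D_1^+=C_4$. Its covers in this copy, $K(1,1)=N(1,2,1)$ and $K(0,2)=N(2,1,1)$, are fixed. Hence so is every $K(a,b)$.
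\end{proof}

\begin{Corollary}\label{Cor:branching}
The map $h$ preserves branching and permutes the posets of the form $R^{++}$ with $R\in\J$.
\end{Corollary}

\begin{proof}
Suppose that a nonmaximal point $x\in P$ has $i$ nonmaximal and $j$ maximal immediate successors. If $i=0$, then $\up x=F_j$. Otherwise, collapsing the remaining points above $x$ yields $E(i,j)$. So $P$ has branching $\geq n$ iff it lies above $F_n$ or above some $E(i,j)$ with $i+j\geq n$.

Chains are fixed, so for the second assertion let $P$ be a nonchain of depth $d$. It is obtained from a poset $Q$ with at least two atoms by adding a new root $k-1$ times, for a unique $k\geq1$. It suffices to show that $k$ is the least number $k'$ such that some $N(i,j,k')$ of depth $d$ lies below $P$.

Choose an atom of $Q$ of greatest depth and another atom $z$ of $Q$. Identifying the points of $P\smallsetminus\{z\}$ that have equal depth gives an image $N(i,j,k)$ of depth $d$. Conversely, suppose that $N(i,j,k')\jle P$ has depth $d$. Then it is an image of $P$, and a chain of size $d$ in it lifts to one in $P$. The $k$ lowest points of the lifted chain are comparable with all points of $P$. Their images are distinct and comparable with all points of $N(i,j,k')$. As they are the $k$ lowest points of the original chain, $k'\geq k$.
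\end{proof}

\section{A rigidity theorem}

This section is devoted to the following result.

\begin{Theorem}\label{Thm:rigid}
The only automorphism of $\langle\J;\jle\rangle$ is the identity.
\end{Theorem}

The idea is to label each point of a poset by placing many atoms below it, and to read the labels by means of the fixed posets $K(a,b)$.

\begin{Definition}
Let $n\geq2$. A poset $Q\in\J$ is \emph{$n$-flat} when $D_n$ is an image of $Q$, while $D_{n+1}$ and $D_n^+$ are not. Its \emph{spectrum} is then
\[
\Sp(Q)\coloneqq\{b:1\leq b\leq n\text{ and }K(n-b,b)\text{ is an image of }Q\}.
\]
\end{Definition}

By the previous section, $h$ preserves $n$-flatness and spectra. Call a point \emph{inner} when it is not the root, not an atom, and not maximal. For a set $S$ of inner points, let $\At(S)$ be the set of atoms in $\down S$.

\begin{Lemma}\label{Lem:flat}
An $n$-flat poset $Q$ has exactly $n$ nonmaximal atoms, and
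\[
\Sp(Q)=\{|\At(S)|:S\text{ is a nonempty set of inner points of }Q\}.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:basic}(\ref{it:plus}), a surjective Esakia morphism $Q\to D_n$ sends only the root to the root. Hence each atom of $D_n$ is the image of a nonmaximal atom of $Q$, and there are $n'\geq n$ of these. Collapsing everything except them and the root gives $D_{n'}$. So $n'=n$.

Let $S$ be a nonempty set of inner points and $b\coloneqq|\At(S)|$. Retain the root and the nonmaximal atoms, send the inner points in $\down S$ to $s$, and send all other points to the top. This is an Esakia morphism onto $K(n-b,b)$.

Conversely, let $g$ be any Esakia morphism from $Q$ onto $K(n-b,b)$. Composing it with the reduction onto $D_n$, we see that it maps the nonmaximal atoms of $Q$ bijectively onto the atoms of $K(n-b,b)$. So $S\coloneqq g^{-1}(s)$ consists of inner points. An atom lies in $\down S$ iff its image is below $s$, whence $|\At(S)|=b$.
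\end{proof}

Let $P\in\J$ and let $v\colon P\to\N$ have sum $n>|P|$ and value at least $2$ at the root. We write $v(U)$ for the sum of $v$ over $U\subseteq P$. The poset $P[v]$ is obtained from $P$ by adding, for each $x\in P$, exactly $v(x)$ new points whose only immediate successor is $x$, and then a new root. Its atoms are the $n$ points added first, and its inner points are the nonmaximal points of $P$.

Both $D_n$ and $P^{++}$ are images of $P[v]$. The root of $P[v]$ has $n$ immediate successors and every other point has fewer, so $P[v]$ is $n$-flat. By Lemma \ref{Lem:flat},
\begin{equation}\label{Eq:spectrum}
\Sp(P[v])=\{v(U):U\text{ is a nonempty downset of }P\text{ omitting the maximal points of }P\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:rigid}]
It is enough to show that every poset $P^{++}$ is fixed. Indeed, by Lemma \ref{Lem:basic}(\ref{it:reducts}), all the reducts of $P^{++}$ other than $P^+$ are then fixed, and hence so is $P^+$. The same argument then passes from the posets $P^+$ to the posets $P$.

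Let $P\in\J$. As chains are fixed, we may assume that $k\coloneqq|P|\geq3$. Let $T$ be the full $k$-ary tree of depth $k+1$, growing upward from its root, and let $I$ be the set of its nonmaximal points. List $I$ in breadth-first order as $x_1,\dots,x_r$. For $i>1$, let $x_{p(i)}$ be the parent of $x_i$, so that $p$ is nondecreasing and $p(i)<i$. Put $\lambda\coloneqq2|T|$. Define $w(x_i)\coloneqq\lambda^i$, let $w$ vanish on the maximal points, and let $n\coloneqq w(T)$.

\begin{Claim}\label{Cl:tree}
The poset $T[w]$ is fixed.
\end{Claim}

\begin{proof}[Proof of the Claim]
Among the rooted posets of depth $\leq k+1$ and branching $\leq k$, the tree $T$ is the only one of greatest size, as one sees by counting paths from the root. So $T^{++}$ is fixed, by Corollary \ref{Cor:branching}.

Let $Q\coloneqq h(T[w])$. It is $n$-flat, has $|T|+n+1$ points and the same spectrum as $T[w]$, and admits a surjective Esakia morphism $g\colon Q\to T^{++}$. Lifting the three lowest points of $T^{++}$ to a chain, we find $z\in Q$, neither the root nor an atom, with $g[\up z]=T$. Since $Q$ has $n$ nonmaximal atoms, $\up z$ consists of all points other than these atoms and the root, and $g$ is an isomorphism on it. We identify $\up z$ with $T$ via $g$. Then the inner points of $Q$ are those in $I$. For an atom $u$ of $Q$ we have $\{g(u)\}\cup(\up u\cap T)=\up g(u)$, whence
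\begin{equation}\label{Eq:atom}
\up u\cap T\text{ is of the form }\up x\text{ or }\up x\smallsetminus\{x\},\text{ for some }x\in T.
\end{equation}

By (\ref{Eq:spectrum}), each member of $\Sp(Q)$ is a sum of distinct powers of $\lambda$. Call the highest exponent its \emph{degree}. All the degrees $1,\dots,r$ occur. The least member of degree $i$ is $w(\down x_i)$, with the downset computed in $T$, and the greatest is $\lambda+\dots+\lambda^i<2\lambda^i$. Since $\lambda\geq2r$, the degree of $|\At(S)|$ is the largest of the degrees of $|\At(y)|$ for $y\in S$. So we can list $I$ as $y_1,\dots,y_r$ in such a way that $|\At(y_i)|$ has degree $i$, and then
\[
|\At(y_i)|=w(\down x_i)\qquad\text{and}\qquad|\At(\{y_1,\dots,y_i\})|=\lambda+\dots+\lambda^i.
\]
As $\At$ is monotone, $y_1$ is the root of $T$, and for $i>1$ the parent of $y_i$ is some $y_{q(i)}$ with $q(i)<i$. Moreover,
\begin{equation}\label{Eq:weights}
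\begin{split}
\lambda^i=|\At(y_i)\smallsetminus\At(\{y_1,\dots,y_{i-1}\})|&\leq|\At(y_i)\smallsetminus\At(y_{q(i)})|\\
&=\lambda^i+w(\down x_{p(i)})-w(\down x_{q(i)}).
\end{split}
\end{equation}
Comparing degrees, we get $q(i)\leq p(i)$. Suppose that $i$ is least with $j\coloneqq q(i)<p(i)$. The $k$ children of $x_j$ precede $x_i$ in the list, and $p$ and $q$ agree on their indices. So $y_j$ has $k+1$ children, which is absurd. Thus $p=q$, and $x_i\mapsto y_i$ extends to an automorphism of $T$. We may therefore assume that $y_i=x_i$.

Put $B_1\coloneqq\At(x_1)$ and $B_i\coloneqq\At(x_i)\smallsetminus\At(x_{p(i)})$ for $i>1$. Since equality holds in (\ref{Eq:weights}), these sets are disjoint and $|B_i|=\lambda^i$. So they partition the $n$ atoms. Now $u\in B_i$ iff $x_i$ is minimal in $\up u\cap T$. Hence exactly one minimal point of $\up u\cap T$ belongs to $I$. This rules out the second form in (\ref{Eq:atom}), since $I$ contains either $k$ children of $x$ or none. We conclude that $\up u\cap T=\up x_i$ for all $u\in B_i$, that is, $Q\cong T[w]$.
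\end{proof}

For a surjective Esakia morphism $f\colon T\to R$, let $Q_f\coloneqq R[w_f]$, where $w_f(y)\coloneqq w(f^{-1}(y))$. A reduction of $Q_f$ cannot involve the root. If it involves an atom, it amounts to deleting that atom, and the result has branching $<n$. Otherwise it is induced by a reduction $\rho$ of $R$, and the result is $Q_{\rho f}$. Consequently, the $n$-flat reducts of $Q_f$ are the posets $Q_{\rho f}$ with $\rho$ a reduction of $R$. Likewise, its $n$-flat images are the $Q_{\rho f}$ with $\rho$ a surjective Esakia morphism defined on $R$. In particular, by Claim \ref{Cl:tree}, $h$ permutes the posets $Q_f$.

Let $I_f\subseteq I$ be the set of points that $f$ sends to nonmaximal points. The \emph{trace} of $f$ is the partition of $I_f$ into fibers of $f$. A subset of $I$ is determined by its weight. So, by (\ref{Eq:spectrum}), the spectrum of $Q_f$ determines the family of sets $f^{-1}[U]$, where $U$ ranges over the downsets of $R$ that omit the maximal points of $R$. Therefore \emph{$\Sp(Q_f)$ determines the trace of $f$.}

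Call $f$ \emph{good} when $f(x)$ has exactly one immediate successor for each $x\in T$ of depth two. In this case $I_f=I$.

\begin{Claim}\label{Cl:good}
If $f$ is good, then $Q_f$ is fixed.
\end{Claim}

\begin{proof}[Proof of the Claim]
Write $h(Q_f)=Q_g$. Then $f$ and $g$ have the same trace. Since $h$ preserves reducts, the maps $\rho f$ and the maps $\rho g$, with $\rho$ a reduction, also have the same set of traces.

Let $e$ be $f$ or $g$, and let $x,x'\in T$ have depth two. As $I_e=I$, the points $e(x)$ and $e(x')$ have depth two. So $e(x)$ has a unique immediate successor iff $x\notin I_{\rho e}$ for some reduction $\rho$. It follows that $g$ is good. Consequently, the children of $x$ and those of $x'$ have the same image under $e$ iff $e(x)=e(x')$ or a $\beta$-reduction identifies $e(x)$ with $e(x')$. This happens iff $x$ and $x'$ lie in one block of the trace of $e$ or of some $\rho e$. Thus $f$ and $g$ identify the same maximal points. They also identify the same points of $I$, and neither identifies a point of $I$ with a maximal point. So they have the same kernel, and $Q_f\cong Q_g$.
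\end{proof}

Let $\hat P$ be obtained from $P$ by placing a new maximal point $\hat t$ above each maximal point $t$. Let $c\colon\hat P\to P$ identify each $\hat t$ with $t$. As $I$ is the full $|P|$-ary tree of depth $|P|$, unraveling $P$ gives a surjective Esakia morphism $f\colon I\to P$. Extend it to $T$ by sending the children of each point $x$ of depth two to $\hat t$, where $t=f(x)$. The result is a good map $f\colon T\to\hat P$.

By Claim \ref{Cl:good}, $h(Q_{cf})$ is an $n$-flat image of $Q_f$, say $Q_{\rho f}$. Since $I_{\rho f}=I_{cf}$, the map $\rho$ sends each maximal point $t$ of $P$ to a maximal point. It therefore identifies $t$ with $\hat t$. Since $h$ preserves size, it identifies nothing else. So $Q_{cf}=P[w_{cf}]$ is fixed.

It follows that $h(P^{++})$ is an image of $P[w_{cf}]$. By Corollary \ref{Cor:branching}, it has the form $R^{++}$ with $|R|=|P|$. As before, $R$ is an image of $\up z$ for some $z\in P[w_{cf}]$ that is neither the root nor an atom. Then $\up z\subseteq P$, and comparing sizes gives $R\cong P$.
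\end{proof}

\section{Arithmetic in the lattice of varieties}\label{Sec:arithmetic}

We now identify $P\in\J$ with $\VV(P^*)\in\Lambda$. The set $\J$ is definable, because $\cl V\in\J$ iff there is a largest variety that does not contain $\cl V$ \cite{Jan,McK72}. Any finitely many members of $\J$ have an upper bound in $\J$. So the finitely generated varieties are the varieties contained in some member of $\J$.

We represent $n\in\N$ by the chain $C_{n+3}$. By Lemma \ref{Lem:chains}, this copy of $\langle\N;\leq\rangle$ is definable.

\begin{Lemma}\label{Lem:arithmetic}
Addition and multiplication of natural numbers are definable in $\Lambda$.
\end{Lemma}

\begin{proof}
With a finitely generated variety $\cl U$ associate the set of pairs $\langle C,F\rangle$ such that $C$ is the largest chain and $F$ the largest fork below one and the same maximal member of $\J(\cl U)$. This set is finite and uniformly definable from $\cl U$.

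Every finite set of pairs $\langle C_a,F_b\rangle$ with $a\geq3$ arises in this way. Indeed, start from $D_l$, add a new root $a-3$ times, and then add $b-1$ maximal atoms. The result has largest chain $C_a$, largest fork $F_b$, and $l+a+b-2$ points. Choose $l$ for each pair so that all the sizes agree. The resulting posets form an antichain, so they are the maximal members of $\J(\cl U)$ for their join $\cl U$.

Every finite binary relation on $\N$ is the composition of one such set of pairs with the converse of another, using one fork for each of its elements. So we can quantify over finite binary relations on $\N$, and express the recursive definitions of addition and multiplication.
\end{proof}

The depth $d(P)$ is now a definable function on $\J$. For a finitely generated variety $\cl U$ and $P\in\J(\cl U)$, let $d_{\cl U}(P)$ be the greatest depth of a poset $Q\in\J(\cl U)$ with $P\jle Q$. This function is definable as well.

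\begin{Lemma}\label{Lem:injection}
For every finite $\mathcal K\subseteq\J$ there is a finitely generated variety $\cl U$ such that $\mathcal K\subseteq\J(\cl U)$ and $P\mapsto\langle d(P),d_{\cl U}(P)\rangle$ is injective on $\mathcal K$.
\end{Lemma}

\begin{proof}
Each $P\in\J$ arises, by adding zero or more new roots, from a unique member of $\J$ that is a singleton or has at least two atoms. Call this the \emph{head} of $P$. By Lemma \ref{Lem:basic}(\ref{it:reducts}), if $P\jle Q$, then the head of $P$ lies below the head of $Q$.

List the distinct heads $R_1,\dots,R_r$ of members of $\mathcal K$ in order of nondecreasing size. Choose $Q_i$ with head $R_i$ so that $d(Q_1)>\dots>d(Q_r)\geq d(P)$ for all $P\in\mathcal K$. Let $\cl U$ be the join of the $Q_i$. If $P\in\mathcal K$ has head $R_i$, then $P$ lies below $Q_i$ and below no $Q_j$ with $j<i$. Hence $d_{\cl U}(P)=d(Q_i)$. So $d_{\cl U}(P)$ determines the head of $P$, which together with $d(P)$ determines $P$.
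\end{proof}

Fix a computable bijection $\pi\colon\N\to\J$.

\begin{Proposition}\label{Prop:numbering}
The map $\pi$ is definable in $\Lambda$.
\end{Proposition}

\begin{proof}
By Lemma \ref{Lem:injection}, a finite partial function from $\J$ to $\N$ can be specified by three parameters. These are an upper bound $Q\in\J$ of its domain, a variety $\cl U$ as in the lemma for $\{P:P\jle Q\}$, and a number coding a finite partial function on $\N^2$. So we can quantify over such functions. In particular $P\mapsto|P|$ is definable, since $|P|$ is the largest size of a chain of $\J$ with top $P$.

Put $\J_m\coloneqq\{Q\in\J:|Q|\leq m\}$. The following condition on $P$ and $n$ is then definable: for every $m\geq|P|$ there is a bijection $u\colon\J_m\to\pi^{-1}[\J_m]$ such that $u(P)=n$ and
\[
Q\jle Q'\iff\pi(u(Q))\jle\pi(u(Q'))\qquad\text{for all }Q,Q'\in\J_m.
\]
Here $\pi^{-1}[\J_m]$ and the right-hand side are expressed arithmetically. The condition holds when $P=\pi(n)$. Conversely, if it holds, then every large $\J_m$ has an automorphism sending $P$ to $\pi(n)$. The posets $\J_m$ are finite, and automorphisms of $\J_{m+1}$ restrict to $\J_m$. By K\"onig's Lemma, some automorphism of $\J$ sends $P$ to $\pi(n)$. Theorem \ref{Thm:rigid} yields $P=\pi(n)$.
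\end{proof}

To code sets of numbers we use a familiar antichain. Let $Z_n$ consist of a root, $n+3$ maximal points, and, for each of them, an atom that sees exactly the other maximal points. Suppose that $Z_l\jle Z_n$ with $l<n$. Then $Z_l$ is an image of $Z_n$ under a map identifying two maximal points. So the image of some atom sees all maximal points and is the root of $Z_l$, which is impossible for reasons of depth. Thus the $Z_n$ are pairwise incomparable.

We let a variety $\cl U$ represent the set $\{n:Z_n\in\J(\cl U)\}$. By Jankov's Lemma, each $S\subseteq\N$ is represented by $\VV(\{Z_n^*:n\in S\})$, which is locally finite. By Proposition \ref{Prop:numbering}, membership is definable. This proves the following.

\begin{Corollary}\label{Cor:interpretation}
The standard model of second-order arithmetic is interpretable in $\Lambda$ without parameters, in such a way that $\pi$ is definable.
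\end{Corollary}

From now on, formulas about $\Lambda$ may have variables for numbers, for sets of numbers and, via $\pi$, for subsets of $\J$. All analytical relations among these objects are definable. So are the maps
\begin{equation}\label{Eq:maps}
\mathcal K\longmapsto\VV(\{P^*:P\in\mathcal K\})\qquad\text{and}\qquad\mathcal K\longmapsto\cl M(\mathcal K),
\end{equation}
whose values are the least $\cl U$ with $\mathcal K\subseteq\J(\cl U)$ and the largest $\cl U$ with $\J(\cl U)\subseteq\mathcal K$.

\section{Introducing the scaffolds}\label{Sec:scaffold}

Our next goal is to approximate an arbitrary variety by lattice-theoretic combinations of the varieties in (\ref{Eq:maps}). To this end, we describe the order of a space $X$ in four layers of new points. The description survives when $X$ itself is collapsed to a point, and what is left has bounded depth. The layers are marked by auxiliary points, as is customary in simulations of modal logics (see \cite{KW}).

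\begin{Definition}
Let $X$ be a rooted Esakia space with exactly $m$ maximal points, where $m$ is finite. Its \emph{scaffold} $G(X)$ is the topological sum of $X$, four copies $X^j=\{x^j:x\in X\}$ of $X$, four finite discrete sets $M_j$ with $|M_j|=jm$ (for $1\leq j\leq4$), and a point $\bot$. The $X^j$ are the \emph{layers} and the points of the $M_j$ are the \emph{markers}. In $G(X)$, the point $\bot$ is the root, the markers are maximal, $X$ is an upset with its original order, and
\begin{align*}
\up x^j&=\{x^j\}\cup M_j\cup\up x\qquad(j=1,2),\\
\up x^3&=\{x^3\}\cup M_3\cup\up x^1\cup\up x^2,\\
\up x^4&=\{x^4\}\cup M_4\cup\up x^1\cup\textstyle\bigcup_{y\geq x}\up y^2.
\end{align*}
\end{Definition}

Thus the third layer records equality between the first two, and the fourth records the order of $X$. If $U\subseteq X$ is nonempty and $\bar U$ is its downset in $X$, then in $G(X)$ we have
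\begin{equation}\label{Eq:downsets}
\begin{aligned}
\down U&=\bar U\cup\bar U^1\cup\bar U^2\cup\bar U^3\cup\bar U^4\cup\{\bot\},&\quad\down U^1&=U^1\cup U^3\cup U^4\cup\{\bot\},\\
\down U^2&=U^2\cup U^3\cup\bar U^4\cup\{\bot\},&\down U^j&=U^j\cup\{\bot\}\quad(j=3,4).
\end{aligned}
\end{equation}
The downset of a marker consists of itself, $\bot$, and some whole layers. Hence $G(X)$ is an Esakia space with an isolated root. It has $11m$ maximal points. A point of $X^j$ sees exactly $c_jm$ markers, where
\[
\langle c_1,c_2,c_3,c_4\rangle\coloneqq\langle1,2,6,7\rangle.
\]
In particular, no point other than $\bot$ sees more than $8m$ maximal points.

Let $\cl G_m$ be the variety generated by the finite algebras $G(P)^*$, where $P\in\J$ has exactly $m$ maximal points.

\begin{Lemma}\label{Lem:filtration}
If $X$ is rooted and has exactly $m$ maximal points, then $G(X)^*\in\cl G_m$.
\end{Lemma}

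\begin{proof}
We use the filtration of McKinsey and Tarski \cite{MT}. Suppose that a valuation refutes $\varphi$ in $G(X)^*$. A subset of $G(X)$ has five \emph{sections}, namely its intersections with $X$ and with the layers, all viewed as subsets of $X$. Choose a finite bounded sublattice $L_0$ of $X^*$ such that the Boolean algebra $\mathcal B$ of sets generated by $L_0$ contains all sections of values of subformulas of $\varphi$. We may assume that $L_0$ contains $m$ pairwise disjoint nonempty upsets.

Let $L$ be the finite sublattice generated by $L_0\cup\{a\to b:a,b\in L_0\}$, and let $f\colon X\to P$ be the order preserving surjection that is the Priestley dual of the inclusion of $L$. Then $P$ is rooted and has exactly $m$ maximal points. Each $U\in\mathcal B$ is a finite union of sets $a\smallsetminus b$ with $a,b\in L_0$. The complement of $\down(a\smallsetminus b)$ is $a\to b$, and this implication is the same in $L$ as in $X^*$. Therefore
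\[
U=f^{-1}[f[U]]\qquad\text{and}\qquad\down U=f^{-1}[\down f[U]].
\]
Extend $f$ to a surjection $G(X)\to G(P)$ by sending $x^j$ to $f(x)^j$ and fixing the markers and $\bot$. By (\ref{Eq:downsets}), the displayed equalities hold for all $U\subseteq G(X)$ whose sections are in $\mathcal B$. So $U\mapsto f[U]$ is a Boolean embedding on these sets, takes upsets to upsets, and preserves the implications occurring in $\varphi$. It turns the given valuation into one that refutes $\varphi$ in $G(P)^*$.
\end{proof}

\begin{Definition}\label{Def:W}
Let $\cl V$ be a variety and $m\geq1$.
\begin{enumerate}[\normalfont(i)]
\item $\mathcal K_m(\cl V)$ is the set of $Q\in\J$ that are images of a principal upset of some $G(X)$, where $X$ is rooted, has exactly $m$ maximal points, and $X^*$ is a countable member of $\cl V$.
\item $\cl W_m(\cl V)$ is the least variety $\cl U$ such that $\cl G_m\cap\cl M(\mathcal K_m(\cl V))\subseteq\cl U\lor\cl{TW}_{11m-1}$.
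\item $\cl W(\cl V)$ is the join of all the $\cl W_m(\cl V)$.
\end{enumerate}
\end{Definition}

By J\'onsson's Lemma, $\cl W_m(\cl V)$ exists and is generated by the SI members of $\cl G_m\cap\cl M(\mathcal K_m(\cl V))$ that lie outside $\cl{TW}_{11m-1}$.

We will show that $\cl W(\cl V)$ is only slightly larger than $\cl V$. Let $\cl N(\cl V)$ be the class of algebras $\B$ such that $\B_*$ has a clopen upset $Y$ with the following properties:
\begin{enumerate}[\normalfont(N1)]
\item $Y^*\in\cl V$;
\item for every $z\in\B_*$, the set $\up z\cap Y$ is empty or rooted;
\item $\B_*\smallsetminus Y$ contains no chain of five points.
\end{enumerate}
These conditions are identities with a constant for the element $e\in B$ corresponding to $Y$. Condition (N1) says that $e\leq\varphi(\vec x)$ for each $\varphi$ valid in $\cl V$. Condition (N2) says that for every prime filter $z$ the filter $\{a:e\to a\in z\}$ is prime or improper, that is,
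\[
e\to(x\lor y)\approx(e\to x)\lor(e\to y).
\]
Condition (N3) is $\delta_4\approx1$, where $\delta_0\coloneqq e$ and $\delta_{i+1}\coloneqq x_i\lor(x_i\to\delta_i)$. So $\cl N(\cl V)$ is closed under products and quotients. By the congruence extension property, every member of $\VV(\cl N(\cl V))$ embeds into a member of $\cl N(\cl V)$.

\begin{Lemma}\label{Lem:detection}
Every SI member $\B$ of $\cl G_m\cap\cl M(\mathcal K_m(\cl V))$ that lies outside $\cl{TW}_{11m-1}$ belongs to $\cl N(\cl V)$.
\end{Lemma}

\begin{proof}
By J\'onsson's Lemma, $\B$ is a quotient of a subalgebra of an ultraproduct $\A$ of algebras $G(P_i)^*$, where each $P_i\in\J$ has $m$ maximal points. If $\beta$ is valid in $\cl{TW}_{11m-1}$, then its value under any valuation on $G(P_i)$ contains all points other than $\bot$. Hence $\A$ satisfies
\[
\forall a\,\forall\vec x\,\bigl(a=1\text{ or }a\leq\beta(\vec x)\bigr).
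\]
So every proper quotient of a subalgebra of $\A$ lies in $\cl{TW}_{11m-1}$, and we may assume that $\B$ is a subalgebra of $\A$. Now $\A$ has exactly $2^{11m}$ regular elements. The algebra $\B$ has at least as many, since $\B_*$ has at least $11m$ maximal points. Therefore $\B$ contains all the regular elements of $\A$.

The \emph{blocks} of $G(P)$ are $P$, the four layers, and the remaining singletons. A \emph{block upset} is an upset that is a union of blocks. The upset generated by a block is regular, since it contains every point all of whose maximal successors belong to it. Block upsets are unions of these. So each block upset, taken uniformly in all the $G(P_i)$, determines an element of $\B$. In particular, $\B$ contains the elements $e$, $s_1$, and $s_2$ determined by $P_i$, $\up P_i^1$, and $\up P_i^2$. Conditions (N2) and (N3) hold for the upset $P_i$ of $G(P_i)$. Being identities, they hold for $e$ in $\B$.

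Suppose that (N1) fails. Then $e\nleq\varphi(\vec b)$ for some $\varphi$ valid in $\cl V$ and some tuple $\vec b$ in $B$. Let $\vec b$ be represented by tuples $\vec b_i$ in the factors, and let $\Sigma$ be the set of subformulas of $\varphi$. Consider the subalgebra of $\B$ generated by the block upsets and the elements
\[
e\lor\bigl(s_j\land(e\to\psi(\vec b))\bigr)\qquad(\psi\in\Sigma,\ j=1,2).
\]
In the $i$th factor, the displayed element is represented by
\begin{equation}\label{Eq:copy}
P_i\cup M_j\cup\{u^j:u\in P_i\cap\psi(\vec b_i)\}.
\end{equation}
In that factor, each generator contains $P_i$ or is disjoint from it. So it comes from the image of $G(P_i)$ in which $P_i$ is collapsed to a point. This image has depth four. Hence the subalgebras generated in the factors are finite, of size bounded independently of $i$. By {\L}o\'s's Theorem, almost all of them are isomorphic to the subalgebra generated in $\B$.

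Choose such an index $i$ for which, in addition, $P_i\nsubseteq\varphi(\vec b_i)$. Write $P\coloneqq P_i$ and
\[
\tau(u)\coloneqq\{\psi\in\Sigma:u\in\psi(\vec b_i)\}\qquad(u\in P).
\]
The generated subalgebra is dual to a surjective Esakia morphism $f\colon G(P)\to Q$, where $Q^*$ embeds into $\B$. The map $f$ is constant on $P$ and never identifies points of different blocks. Put $Q_j\coloneqq f[P^j]$. Then $Q$ has $10m+1$ maximal points, each point of $Q_j$ sees exactly $c_jm+1$ of them, and every other point is maximal or the root. By (\ref{Eq:copy}), we may define
\[
\sigma(f(u^j))\coloneqq\tau(u)\qquad(u\in P,\ j=1,2).
\]

Since $\B\in\cl M(\mathcal K_m(\cl V))$, there are a rooted space $X$ with $m$ maximal points and $X^*\in\cl V$, and an Esakia morphism $g$ from a principal upset of $G(X)$ onto $Q$. As $10m+1>8m$, its domain is the whole of $G(X)$.

\begin{Claim}
For $1\leq j\leq4$ we have $g^{-1}[Q_j]=X^j$.
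\end{Claim}

\begin{proof}[Proof of the Claim]
A point $z$ of $G(X)$ sees between $cm+1$ and $cm+m$ maximal points, where $c=c_j$ for $z\in X^j$, $c=10$ for the root, and $c=0$ otherwise. The map $g$ sends $11m$ maximal points onto $10m+1$, so it shrinks any set of maximal points by at most $m-1$ elements. Therefore $g(z)$ sees between $(c-1)m+2$ and $(c+1)m$ maximal points. This number has the form $c'm+1$ for an integer $c'$, so it equals $cm+1$.
\end{proof}

Consequently $\up g(z)\cap Q_j=g[\up z\cap X^j]$ for all $z$, and the analogous equality holds for $f$. Let $x\in X$ and put $\tau'(x)\coloneqq\sigma(g(x^1))$. We have $g(x^3)=f(v^3)$ for some $v\in P$. Intersecting the upset of this point with $Q_1$ and $Q_2$ gives $g(x^1)=f(v^1)$ and $g(x^2)=f(v^2)$. So $\tau'(x)=\sigma(g(x^2))$ as well. Likewise $g(x^4)=f(u^4)$ for some $u\in P$, and the same intersections give
\begin{equation}\label{Eq:types}
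\tau'(x)=\tau(u)\qquad\text{and}\qquad\tau'[\up x]=\tau[\up u].
\end{equation}

The sets $U_\psi\coloneqq\{x\in X:\psi\in\tau'(x)\}$ are clopen, because $g$ is continuous. Persistence and the Kripke clauses for the connectives at a point $u\in P$ are conditions on the pair $\langle\tau(u),\tau[\up u]\rangle$. By (\ref{Eq:types}), they hold for $\tau'$ at every $x\in X$. Hence the $U_\psi$ are upsets, and $U_\psi$ is the value of $\psi$ under the valuation $p\mapsto U_p$. Finally, $\varphi\notin\tau(u)$ for some $u\in P$, and $f(u^1)=g(x^1)$ for some $x\in X$. So $U_\varphi\neq X$, contradicting $X^*\in\cl V$.
\end{proof}

Call a rooted Esakia space $E$, and also the algebra $E^*$, \emph{broad} when $|E|\geq2$ and, for every $x$ other than the root, $E\smallsetminus\up x$ contains a chain of five points.

\begin{Proposition}\label{Prop:sandwich}
For every variety $\cl V$ we have $\cl V\subseteq\cl W(\cl V)$, and every broad member of $\cl W(\cl V)$ belongs to $\cl V$.
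\end{Proposition}

\begin{proof}
Let $X^*$ be a finitely generated SI member of $\cl V$, and let $m$ be the number of maximal points of $X$. The algebra $G(X)^*$ is SI and lies outside $\cl{TW}_{11m-1}$. It belongs to $\cl G_m$ by Lemma \ref{Lem:filtration} and to $\cl M(\mathcal K_m(\cl V))$ by Jankov's Lemma. So it belongs to $\cl W(\cl V)$, as does its quotient $X^*$. This proves the inclusion.

Now let $E^*\in\cl W(\cl V)$ be broad. By Lemma \ref{Lem:detection}, $\cl W(\cl V)\subseteq\VV(\cl N(\cl V))$. So there are $\B\in\cl N(\cl V)$, with witness $Y$, and a surjective Esakia morphism $f\colon\B_*\to E$. Choose $z$ such that $f(z)$ is the root. By (N2), the set $U\coloneqq f[\up z\cap Y]$ is empty or a principal upset. If $U\neq E$, then $E\smallsetminus U$ contains a chain of five points. It lifts to a chain in $\up z$ that avoids $Y$, contrary to (N3). Hence $f[Y]=E$, and $E^*$ embeds into $Y^*\in\cl V$.
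\end{proof}

\section{The main result}\label{Sec:main}

It remains to establish the following.

\begin{Theorem}\label{Thm:decoding}
The map $S\mapsto\Mod(S)$ is definable in $\Lambda$.
\end{Theorem}

We code countable algebras by subsets of $\N$ in the usual way. Statements about countable algebras, their prime filters, their homomorphisms, and the identities they satisfy are analytical. So is the construction of $G(X)^*$ from $X^*$, since a clopen of $G(X)$ is described by five clopens of $X$ and a finite set. In particular, $\mathcal K_m(\Mod(S))$ depends analytically on $m$ and $S$. By (\ref{Eq:maps}) and Definition \ref{Def:W},
\begin{equation}\label{Eq:W}
\text{the map }S\mapsto\cl W(\Mod(S))\text{ is definable in }\Lambda.
\end{equation}

\begin{Definition}
An analytical class $\cl K$ of countable Heyting algebras is \emph{visible} when the relation ``$S$ codes a member of $\cl K$ that belongs to $\cl U$'', between $S\subseteq\N$ and $\cl U\in\Lambda$, is definable in $\Lambda$.
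\end{Definition}

If $\cl K$ is visible, then the variety generated by an analytically specified subclass of $\cl K$ is definable, uniformly in any parameters of the specification. Indeed, it is the least variety containing that subclass. Conversely, if $\VV(\A)$ is uniformly definable from a code of $\A\in\cl K$, then $\cl K$ is visible.

\begin{Lemma}\label{Lem:transfer}
Let $\cl K$ be an analytical class of countable algebras, and let $\Phi\colon\Lambda\to\Lambda$ be such that $S\mapsto\Phi(\Mod(S))$ is definable. If $\cl V\subseteq\Phi(\cl V)$ and $\cl K\cap\Phi(\cl V)\subseteq\cl V$ for all $\cl V$, then $\cl K$ is visible.
\end{Lemma}

\begin{proof}
For $\A\in\cl K$ and $\cl U\in\Lambda$,
\[
\A\in\cl U\iff\text{for all }S,\text{ if }\cl U\subseteq\Phi(\Mod(S)),\text{ then }\A\text{ validates }\varphi_n\text{ for all }n\in S.
\]
From left to right, use $\cl K\cap\Phi(\Mod(S))\subseteq\Mod(S)$. From right to left, choose $S$ with $\Mod(S)=\cl U$. The condition on the right is definable.
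\end{proof}

By (\ref{Eq:W}) and Proposition \ref{Prop:sandwich}, the class of countable broad algebras is visible. To reach the other algebras, we make them broad and then undo the change one step at a time.

Let $X$ be a rooted Esakia space and let $R\in\J$ have a top. The space $X\oplus R$ is obtained by placing $X$ above $R$ and identifying the root of $X$ with the top of $R$. The other points of $R$ are isolated. Algebraically, we paste a fixed finite algebra on top of $X^*$, so the construction commutes with embeddings and ultraproducts of well-connected algebras.

\begin{Lemma}\label{Lem:sums}
Let $\cl K$ be a class of well-connected algebras and let $R\in\J$ have a top. Every SI member of $\VV(\{(X\oplus R)^*:X^*\in\cl K\})$ belongs to $\VV(\cl K)$ or has the form $(Y\oplus R')^*$, where $R'\jle R$, $|R'|\geq2$, and $Y^*$ embeds into an ultraproduct of members of $\cl K$.
\end{Lemma}

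\begin{proof}
By J\'onsson's Lemma, the dual of such an algebra is a principal upset of an image of some $X\oplus R$, where $X^*$ is an ultraproduct of members of $\cl K$. Let $f$ be the corresponding surjection and $r$ the root of $X$. Then $f[X]=\up f(r)$ and $f[R]\subseteq\down f(r)$. Moreover, $f$ restricts to an Esakia morphism from $R$ onto $f[R]$, because a point of $X$ whose image lies in $f[R]$ has the same image as $r$. So the image is $f[X]\oplus f[R]$. Its principal upsets are those of $f[X]$ and the spaces $f[X]\oplus R'$, with $R'$ a principal upset of $f[R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:decoding}]
Let $\cl S(R)$ be the class of countable algebras isomorphic to $(X\oplus R)^*$ for some rooted $X$.

\begin{Claim}
The class $\cl S(D_3)$ is visible.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $O$ consist of a root, a top, and two mutually incomparable chains of four points between them. Every space $X\oplus O$ is broad, since the complement of a proper principal upset contains the root and one of these two chains. Define
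\[
\Phi(\cl V)\coloneqq\VV(\{(X\oplus O)^*:X\text{ is rooted and }X^*\text{ is a countable member of }\cl V\}).
\]
As the countable broad algebras form a visible class, $S\mapsto\Phi(\Mod(S))$ is definable. We have $\cl V\subseteq\Phi(\cl V)$, because $X^*$ is a quotient of $(X\oplus O)^*$.

Let $\A\in\cl S(D_3)\cap\Phi(\cl V)$. Then $\A$ is SI and $\A_*$ has three atoms. Since $O$ has branching two, $\A_*$ is not of the form $Y\oplus R'$ with $R'\jle O$ and $|R'|\geq2$. So $\A\in\cl V$ by Lemma \ref{Lem:sums}, and Lemma \ref{Lem:transfer} applies.
\end{proof}

The members of $\J$ below $D_3$ are
\[
R_0\coloneqq C_1,\quad R_1\coloneqq C_2,\quad R_2\coloneqq D_1,\quad R_3\coloneqq D_2,\quad R_4\coloneqq D_3.
\]
Each is an image of the next, and accordingly $X\oplus R_i$ is an image of $X\oplus R_{i+1}$.

\begin{Claim}
If $i\leq3$ and $\cl S(R_{i+1})$ is visible, then so is $\cl S(R_i)$.
\end{Claim}

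\begin{proof}[Proof of the Claim]
Let $X$ be rooted with $X^*$ countable, and put $\cl V_j\coloneqq\VV((X\oplus R_j)^*)$. We show that $\cl V_i$ is the largest variety $\cl U$ such that
\begin{enumerate}[\normalfont(a)]
\item $\cl U\subseteq\cl V_{i+1}$, and
\item every member of $\cl U\cap\cl S(R_{i+1})$ satisfies all the identities of $(X\oplus R_i)^*$.
\end{enumerate}
By assumption, both conditions are uniformly definable from a code of $X^*$, so this suffices.

Clearly $\cl V_i$ satisfies (a) and (b). Suppose that $\cl U$ does too, and let $\A$ be a countable SI member of $\cl U$. By (a) and Lemma \ref{Lem:sums}, either $\A\in\VV(X^*)\subseteq\cl V_i$, or $\A\cong(Y\oplus R_j)^*$, where $j\leq i+1$ and $Y^*$ embeds into an ultrapower of $X^*$. If $j\leq i$, then $\A\in\cl V_j\subseteq\cl V_i$. If $j=i+1$, then $\A\in\cl V_i$ by (b). Hence $\cl U\subseteq\cl V_i$.
\end{proof}

The two claims show that $\cl S(R_0)$ is visible. This is the class of all countable well-connected algebras. Finally, $\Mod(S)$ is the least variety containing every member of this class that validates $\varphi_n$ for all $n\in S$.
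\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We have already observed that definable relations are analytical. Conversely, let $R$ be analytical, as witnessed by a formula $\theta$ of second-order arithmetic. Then $\langle\cl V_1,\dots,\cl V_k\rangle\in R$ iff there are $S_1,\dots,S_k$ satisfying $\theta$ with $\cl V_i=\Mod(S_i)$ for all $i$. This is definable in $\Lambda$ by Corollary \ref{Cor:interpretation} and Theorem \ref{Thm:decoding}.

The map $\Mod$ interprets $\Lambda$ in second-order arithmetic, and Corollary \ref{Cor:interpretation} gives an interpretation in the other direction. The isomorphism between $\Lambda$ and its copy under the composite interpretation is definable by Theorem \ref{Thm:decoding}. The corresponding isomorphism for arithmetic is definable because the relations $\Mod(S)=\VV(C_{n+3}^*)$ and $Z_n^*\in\Mod(S)$ are arithmetical.
\end{proof}

\begin{Corollary}
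\leavevmode
\begin{enumerate}[\normalfont(i)]
\item The following sets of varieties are definable in $\Lambda$: the locally finite ones, the finitely based ones, those with a decidable equational theory, and those generated by their finite members. So is the relation ``the $n$-generated free algebra of $\cl V$ is finite'', by one formula in $n$ and $\cl V$.
\item Every finitely based, and indeed every recursively axiomatizable, variety of Heyting algebras is a definable element of $\Lambda$.
\item The first-order theory of $\Lambda$ is many-one equivalent to true second-order arithmetic.
\end{enumerate}
\end{Corollary}

\begin{proof}
The conditions on $\Mod(S)$ in (i) and (ii) are arithmetical in $S$. Item (iii) follows from the two interpretations.
\end{proof}

Since every variety is an intersection of finitely based ones, (ii) also shows that $\Lambda$ has no automorphism other than the identity. We close by observing that the locally finite varieties, taken on their own, already form a lattice of the same complexity.

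\begin{Corollary}
A relation is definable in the lattice of locally finite varieties of Heyting algebras iff it is analytical, and this lattice is bi-interpretable with second-order arithmetic. The lattice of finitely generated varieties of Heyting algebras is bi-interpretable with $\langle\N;+,\cdot\rangle$.
\end{Corollary}

\begin{proof}
Both lattices are downsets of $\Lambda$ in which each $\cl V$ is the join of $\J(\cl V)$. In either of them, $\J$ is therefore the set of elements that have a largest proper subvariety. Once $\J$ is defined, the proof of Proposition \ref{Prop:numbering} quantifies only over finitely generated varieties, and sets of numbers are represented by locally finite ones. So in both lattices we can define $\pi^{-1}[\J(\cl V)]$ from $\cl V$, as a set of numbers in the first case and as the code of a finite set in the second. This set determines the identities of $\cl V$ arithmetically.

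In the other direction, local finiteness of $\Mod(S)$ is arithmetical in $S$, and the finitely generated varieties correspond to the finite downsets of the computable poset $\J$. We conclude as in the proof of Theorem \ref{Thm:main}.
\end{proof}

\end{document}
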